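\documentclass{article}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\bone}{\mathbf{1}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\err}{\mathrm{err}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\atanh}{\operatorname{artanh}}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}{Remark}

\title{Estimating the parameters helps: the landscape and global convergence of variational inference for community detection}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Mean field variational inference for the Stochastic Blockmodel (SBM) is statistically optimal when started from a good pilot estimate. From a random start, with the edge probabilities estimated along the way, it is known to collapse onto the uniform solution. We classify the local maxima of the sample objective for two equal classes, at every sparsity level, assuming only that the signal-to-noise ratio exceeds a constant. When the edge probabilities are estimated, every local maximum is nearly uniform, or puts nearly all nodes in one class, or attains the minimax error exponent. The first two kinds disappear if the parameters are required to match the observed edge density and to lie above the Kesten--Stigum threshold. With this tuning-free restriction, batch co-ordinate ascent (BCAVI) reaches the minimax rate from a random start in $O(\log n)$ iterations, and recovers all labels down to the information-theoretic threshold. In contrast, fixing the parameters at their true values creates spurious local maxima. We also prove global convergence of a tempered variant for an unknown number of classes of unequal sizes.
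\end{abstract}

\section{Introduction}\label{sec:intro}
Variational inference replaces an intractable posterior by the closest member of a simple family, most often the mean field family of product distributions \cite{jordan,blei}. The resulting lower bound on the log-likelihood is maximized by alternating between the variational distribution and the model parameters. Since the bound is not concave, the answer depends on the starting point.

Most of the theory avoids this dependence. For the Stochastic Blockmodel (SBM), where the method is standard \cite{daudin}, the papers \cite{celisse,bickel} study the global maximizer. A second line of work studies the iteration from a good start. Zhang and Zhou \cite{zz20} show that batch co-ordinate ascent (BCAVI) attains the minimax rate once the initial error is a small constant fraction. Li and Le \cite{lile} treat a thresholded version from a start correlated with the truth. Most recently, Liu, Wang and Yue \cite{lwy} obtain the optimal exponent in general blockmodels after spectral initialization. In each case the community structure is first found by some other means.

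Global results for non-convex statistical objectives are rarer. They are available for EM on a symmetric mixture of two Gaussians \cite{xu,wuzhou}. For high-dimensional mean field objectives, an instability is established in \cite{ghorbani}, and \cite{fan} describes the low-energy critical points of a corrected (TAP) objective.

For networks, the question was taken up by Sarkar, Wang and Mukherjee \cite{swm}, who consider two classes of equal size. With known or well-guessed parameters, they find five limiting stationary points of the population objective. They also show that a random start succeeds with probability above one half when the average degree is much larger than $\sqrt n\log n$. With parameters estimated during the iteration, they show that a random start collapses onto the uniform solution. Yin, Wang and Sarkar \cite{yin} obtain convergence from random starts by adding pairwise dependence to the variational family, again for dense networks. These works leave open what the local maxima of the \emph{sample} mean field objective are, and whether mean field inference can do without a pilot estimate on a sparse network with unknown parameters.

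We answer both questions in the model of \cite{swm}, for all degrees from a large constant upward. The roles of the two settings turn out to be reversed. With the true parameters, the sample objective can have local maxima unrelated to the communities (Theorem~\ref{thm:known}). With estimated parameters it has none, apart from the nearly uniform and nearly one-class solutions (Theorem~\ref{thm:five}). A data-driven restriction of the parameter space removes these as well (Theorem~\ref{thm:benign}). Our main result is that BCAVI on this restricted space reaches the minimax rate from a random start in $O(\log n)$ iterations (Theorem~\ref{thm:global}). Other efficient algorithms attain this rate or the exact recovery threshold \cite{gao,wzs}. What is new is that the variational iteration does so by itself. Theorem~\ref{thm:K} gives a version for more classes.

The reason is that estimating the parameters regulates the temperature. While the labels are uninformative, the fitted contrast between the two edge probabilities is so small that noise cannot push most nodes to a confident decision. A constant fraction of the nodes stay undecided, and on those nodes the planted direction is strongly unstable. Testing a second-order condition against the planted labels is an idea from the study of low-rank relaxations \cite{bbv}, and a related argument is used in \cite{lmrrw} for Glauber dynamics at a prescribed high temperature. Our analysis near the truth follows the scheme of \cite{zz20}.

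\section{Setup and preliminaries}\label{sec:setup}
There are $n$ nodes with labels $\sigma\in\{\pm1\}^n$, and $\bone^\top\sigma=0$. The adjacency matrix $A$ is symmetric with zero diagonal and has independent entries above it. An edge is present with probability $p_0$ within a class and $q_0$ between classes. We write $P=\E A$, and assume $c_0p_0\le q_0<p_0\le 1/4$ for a fixed $c_0>0$. Put
\[
\rho=\frac{p_0+q_0}2,\qquad d=n\rho,\qquad \theta=\frac{p_0-q_0}{p_0+q_0},\qquad \kappa=\theta\sqrt d .
\]
Thus $d$ is essentially the average degree, and $\kappa^2=n(p_0-q_0)^2/\{2(p_0+q_0)\}$ is the signal-to-noise ratio. At bounded degree, no method beats random guessing below the Kesten--Stigum threshold $\kappa=1$ \cite{decelle,mns}. Since $\kappa\le\sqrt d\le\sqrt n$, a large $\kappa$ forces $d$ and $n$ to be large.

The R\'enyi divergence
\[
\cI=-2\log\big\{\sqrt{p_0q_0}+\sqrt{(1-p_0)(1-q_0)}\big\}
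\]
satisfies $\kappa^2\le n\cI\le C\kappa^2$ and $n\cI\le4d$. When $n\cI\to\infty$, the minimax fraction of misclassified nodes for two nearly equal classes is $\exp\{-(1+o(1))n\cI/2\}$ \cite{zz16}. The threshold for recovering all labels is $n\cI/2\sim\log n$ \cite{abh}.

Unless stated otherwise, $C$ and $c$ are positive constants that depend only on $c_0$ and may change from line to line. For a matrix, $\|\cdot\|$ is the operator norm and $\|\cdot\|_1$ is the sum of the absolute entries. We write $J_0=\bone\bone^\top-I$ and $N=n(n-1)$, and $\bar p=\bone^\top A\bone/N$ for the edge density.

\subsection{Mean field updates for a two-parameter two-block SBM}
Let $\psi_i$ be the variational probability that node $i$ has label $+1$, and set $m_i=2\psi_i-1\in[-1,1]$. With a uniform prior on the labels, the mean field log-likelihood is, up to a constant,
\[
\ell(m,p,q)=\sum_{i<j}\Big\{\frac{1+m_im_j}2\log f_p(A_{ij})+\frac{1-m_im_j}2\log f_q(A_{ij})\Big\}+\sum_iH\Big(\frac{1+m_i}2\Big).
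\]
Here $f_p(x)=p^x(1-p)^{1-x}$ and $H$ is the binary entropy. For $p>q$, the BCAVI update of the labels is
\begin{equation}\label{eq:estep}
m'=\tanh h,\qquad h=t(A-\lambda J_0)m,\qquad t=\frac12\log\frac{p(1-q)}{q(1-p)},\qquad\lambda=\frac1{2t}\log\frac{1-q}{1-p},
\end{equation}
with $\tanh$ applied entrywise. We write $t_0,\lambda_0$ for the values at $(p_0,q_0)$. When the parameters are unknown, each label update is preceded by maximizing $\ell(m,\cdot,\cdot)$. The error of $m$ is the $\ell_1$ distance from $\psi$ to the nearer class indicator,
\[
\err(m)=\tfrac12\min\{\|m-\sigma\|_1,\|m+\sigma\|_1\}.
\]
Rounding $m$ to its signs misclassifies at most $2\,\err(m)$ nodes.

\section{Main results}\label{sec:main}
The proofs are given in the Appendix. We start with a discrepancy bound in the spirit of \cite{fo}. Unlike a bound on the operator norm, it holds at bounded degree without modifying the graph.

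\begin{proposition}\label{prop:disc}
Let $A$ be the adjacency matrix of any graph with independent edges, with $P=\E A$, $P_{ij}\le2d/n$ and $d\ge1$. With probability at least $1-n^{-3}$,
\begin{equation}\label{eq:disc}
|x^\top(A-P)y|\le48\sqrt d\,(\|x\|_1+\|y\|_1)\qquad\text{for all }x,y\in[-1,1]^n.
\end{equation}
\end{proposition}

\subsection{Known $p_0,q_0$}\label{sec:known}
The five population stationary points found in \cite{swm} are $m=0$, $\pm\bone$ and $\pm\sigma$. The sample objective does not share this description, however large the signal-to-noise ratio is fixed.

\begin{theorem}[Spurious local maxima]\label{thm:known}
Fix $\kappa\ge C$ and let $d\to\infty$. With probability tending to one there is $x\in\{\pm1\}^n$ with $|x^\top\sigma|+|x^\top\bone|=o(n)$, and a radius $k$ with $cn/\kappa\le k\le n/\kappa$, such that the set
\[
\mathcal T=\{m\in[-1,1]^n:\|m-x\|_1\le k\}
\]
contains a local maximum of $\ell(\cdot,p_0,q_0)$ and is mapped into itself by the update \eqref{eq:estep} with parameters $(p_0,q_0)$.
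\end{theorem}

Every point of $\mathcal T$ is at $\ell_1$ distance at least $(1-1/\kappa-o(1))n$ from each of the five points. Its labels are confident and nearly uncorrelated with the truth.

\subsection{Unknown $p_0,q_0$}\label{sec:unknown}
Once the parameters are estimated, the five-point description holds for the local maxima of the sample objective. In the next three theorems, $\Xi\ge0$ denotes a random variable, depending on the graph but not on $m$, such that
\begin{equation}\label{eq:xi}
\E\,\Xi\le n\exp(-n\cI/2+C\kappa).
\end{equation}
It is defined in \eqref{eq:xidef}. Since $\kappa\le\sqrt{n\cI}$, the bound \eqref{eq:xi} has the minimax exponent.

\begin{theorem}[All local maxima]\label{thm:five}
Let $\epsilon\in(0,1)$, and allow $C$ to depend on $\epsilon$. If $\kappa\ge C$, then with probability at least $1-n^{-3}$ every local maximum $(m,p,q)$ of $\ell$ on $[-1,1]^n\times\{0<q\le p<1\}$ satisfies one of the following:
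\begin{enumerate}
\item[(a)] $\|m\|_1\le\epsilon n$;
\item[(b)] $\|m-\bone\|_1\le\epsilon n$ or $\|m+\bone\|_1\le\epsilon n$;
\item[(c)] $\err(m)\le\min\{Cn/\kappa,\ \Xi\}$.
\end{enumerate}
\end{theorem}

Cases (a) and (b) can be recognized without knowing $\sigma$. Case (a) contains the point that attracts random starts in \cite{swm}, where the fitted parameters have $p=q$. Such parameters describe a model in which detection is impossible. This suggests keeping only the parameters that match the edge density and lie above the Kesten--Stigum threshold:
\begin{align*}
\Theta_A&=\big\{(p,q):\ p>q>0,\ \ p+q=2\bar p,\ \ n(p-q)^2\ge2(p+q)\big\}\\
&=\big\{(\bar p(1+\vartheta),\bar p(1-\vartheta)):\ \vartheta_*\le\vartheta<1\big\},\qquad\vartheta_*=(n\bar p)^{-1/2}.
\end{align*}
This set involves no unknown quantity and no tuning constant.

\begin{theorem}[No spurious local maxima]\label{thm:benign}
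If $\kappa\ge C$, then with probability at least $1-n^{-3}$ every local maximum of $\ell$ on $[-1,1]^n\times\Theta_A$ satisfies $\err(m)\le\min\{Cn/\kappa,\ \Xi\}$.
\end{theorem}

We now turn to the algorithm. Given $m^{(s)}$, \emph{restricted BCAVI} maximizes $\ell(m^{(s)},\cdot,\cdot)$ over $\Theta_A$ and then obtains $m^{(s+1)}$ from \eqref{eq:estep}. The first step is a concave problem in one variable (Lemma~\ref{lem:mstep}).

As is customary for very sparse networks, we run the algorithm on the matrix $A^\circ$ obtained by deleting all edges at nodes whose degree exceeds eight times the average. If $d\ge\frac12\log n$, then $A^\circ=A$ with probability $1-O(1/n)$.

\begin{theorem}[Global convergence]\label{thm:global}
If $\kappa\ge C$, then with probability at least $1-n^{-2}$ the graph has the following properties.
\begin{enumerate}
\item For Lebesgue almost every $m^{(0)}\in(-1,1)^n$ there is a finite $s_0$ such that restricted BCAVI on $A^\circ$ satisfies
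\begin{equation}\label{eq:global}
\err(m^{(s_0+j)})\le\min\{Cn/\kappa,\ \Xi+2^{-j}n\}\qquad\text{for all }j\ge0.
\end{equation}
\item Let $\Gamma\ge1$ and $\alpha\in(0,1]$. Suppose the co-ordinates of $m^{(0)}$ are independent, with densities $f_i$ supported in $[-1,1]$ that satisfy $\int_{\mathbb R}|f_i(x+y)-f_i(x)|\,dx\le\Gamma|y|^\alpha$ for all $y$. Then, with probability at least $1-2/n$ over $m^{(0)}$, \eqref{eq:global} holds with
\[
s_0=\Big\lceil\frac{C\log(\Gamma n)}{\alpha\log\kappa}\Big\rceil .
\]
\end{enumerate}
\end{theorem}

\begin{remark}
Part 2 covers $\psi_i^{(0)}$ drawn independently from any fixed Beta distribution, whether or not its mean is $1/2$. The densities may also depend on the graph. Hence any starting point at all, including $\psi=\frac12\bone$, $\psi=\bone$ or a Bernoulli vector, is covered after a uniform perturbation of width $n^{-10}$ inside the cube, with $s_0=O(\log n/\log\kappa)$.
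\end{remark}

\begin{corollary}[Minimax rate and exact recovery]\label{cor:rate}
Draw the $\psi^{(0)}_i$ independently from a fixed Beta distribution and run $s\ge C\log n$ iterations, where $C$ may depend on that distribution. If $n\cI\to\infty$, then with probability tending to one
\[
\err(m^{(s)})\le n\exp\{-(1-o(1))n\cI/2\}+1/n .
\]
If $n\cI/2\ge(1+\epsilon)\log n$ for a fixed $\epsilon>0$, then with probability tending to one no edge is deleted and the signs of $m^{(s)}$ equal $\sigma$ or $-\sigma$.
\end{corollary}

\subsection{More than two classes}\label{sec:K}
With more classes, finding one of them already raises the fitted contrast, so the temperature no longer regulates itself. We therefore hold it fixed, as in deterministic annealing \cite{ueda}.

In this subsection there are $K\ge2$ classes, each of size at least $\pi_0n$, and only an upper bound $L\ge K$ is known. The edge probabilities are any $0\le q_0<p_0\le1$. Put $\Delta=p_0-q_0$, and redefine $d=np_0$ and $\kappa=n\Delta/\sqrt d$. Let $\Psi$ be an $n\times L$ matrix whose rows $\psi_i$ are probability vectors. Let $\err(\Psi)=\min_Z\|\Psi-Z\|_1$, where $Z$ ranges over the membership matrices that give the $K$ true classes distinct labels. With $t=(n\bar p)^{-1/2}$, the mean field objective and its damped BCAVI update are
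\begin{gather}
F_\lambda(\Psi)=\frac t2\langle A-\lambda J_0,\Psi\Psi^\top\rangle-\sum_{i,a}\psi_{ia}\log\psi_{ia},\nonumber\\
\psi'_{ia}\propto\psi_{ia}^{1-\eta}\exp\big\{\eta t[(A-\lambda J_0)\Psi]_{ia}\big\},\qquad\eta=\frac1{2+t\|A-\lambda J_0\|}.\label{eq:damped}
\end{gather}

\begin{theorem}[Unknown number of classes]\label{thm:K}
Let $\epsilon>0$ and $\kappa\ge C(\epsilon,L,\pi_0)$. With probability at least $1-n^{-3}$ the following hold.
\begin{enumerate}
\item If $q_0+0.6\Delta\le\lambda\le q_0+0.9\Delta$, every stationary point of $F_\lambda$ with negative semidefinite Hessian, and in particular every local maximum, has $\err(\Psi)\le\epsilon n$.
\item For every $\lambda$ and almost every start, \eqref{eq:damped} converges to a stationary point with negative semidefinite Hessian.
\item Run \eqref{eq:damped} from a start with a density for each $\lambda=j\sqrt{\bar p/n}$, $1\le j\le2L\sqrt{n\bar p}$. Among the limits, let $\hat\Psi$ maximize $\langle A-\bar pJ_0,\Psi\Psi^\top\rangle$. Then $\err(\hat\Psi)\le\epsilon n$ almost surely.
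\end{enumerate}
\end{theorem}

\begin{remark}
Part 3 uses no knowledge of $K$, $p_0$, $q_0$ or the class sizes. For small $\epsilon$, and after the nearly empty labels are discarded, $\hat\Psi$ meets the initialization condition under which \cite{zz20} prove that ordinary BCAVI attains the minimax rate.
\end{remark}

\section{Discussion}
For two equal classes, the collapse of random starts found in \cite{swm} is caused by degenerate fits, which a restriction of the parameter space removes. Apart from those fits, the sample objective with estimated parameters has only statistically optimal local maxima, and the restricted iteration needs no pilot estimate. Supplying the true parameters makes the landscape worse.

Several questions remain. Our constants are large, and we do not reach the Kesten--Stigum threshold itself. Theorem~\ref{thm:global} needs a continuous initial distribution, and it deletes a few edges when the degree is below $\log n$. Theorem~\ref{thm:known} concerns a fixed signal-to-noise ratio, and does not say that a random start falls into the trap. Theorem~\ref{thm:K} gives no bound on the number of iterations, and does not cover a general block probability matrix.

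\appendix
\section{Derivation of stationarity equations}\label{sec:deriv}
As a function of $m$, $\ell$ equals $\frac t2m^\top(A-\lambda J_0)m+\sum_iH(\frac{1+m_i}2)$ plus a constant. Therefore
\begin{equation}\label{eq:derivs}
\nabla_m\ell=h-\atanh m,\qquad\nabla_m^2\ell=t(A-\lambda J_0)-\operatorname{diag}\Big(\frac1{1-m_i^2}\Big).
\end{equation}
The entropy has infinite slope at $\pm1$. So at a local maximum $m\in(-1,1)^n$, $m=\tanh h$, and the Hessian is negative semidefinite. We also have
\begin{equation}\label{eq:int}
t=\frac12\int_q^p\frac{dx}{x(1-x)},\qquad t\lambda=\frac12\int_q^p\frac{x\,dx}{x(1-x)}.
\end{equation}
It follows that $q<\lambda<p$, that $t\ge(p-q)/(2p)$, and that $\theta\le t_0\le C\theta$.

For the parameter updates, define
\[
r=r(m)=\frac{\sigma^\top m}n,\qquad\bar m=\frac{\bone^\top m}n,\qquad u=\frac{m^\top J_0m}N,\qquad Q=\frac{m^\top(A-\bar pJ_0)m}{N\bar p}.
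\]
Then $\err(m)=n(1-|r|)/2$, and
\begin{equation}\label{eq:basic}
|r|+|\bar m|\le1,\qquad-\frac1{n-1}\le u\le\bar m^2,\qquad Q\le1-u .
\end{equation}
The last bound holds because $u+Q$ is the average of $m_im_j$ over the edges. Setting $\partial_p\ell=\partial_q\ell=0$ gives the unrestricted update
\begin{equation}\label{eq:free}
p=\bar p\Big(1+\frac Q{1+u}\Big),\qquad q=\bar p\Big(1-\frac Q{1-u}\Big).
\end{equation}

\begin{lemma}\label{lem:mstep}
Let $1/n<\bar p\le1/3$ and $m\in(-1,1)^n$. Put $\omega=\bar p/(1-\bar p)$ and $\chi(\vartheta)=\vartheta^2(1-\omega)/(1-\omega\vartheta^2)$. On $\Theta_A$, $\ell$ is strictly concave in $\vartheta$, and it has a maximizer, which satisfies
\begin{equation}\label{eq:fixed}
\vartheta=\max\{\vartheta_*,\ Q+u\chi(\vartheta)\},\qquad Q-\frac1{n-1}\le\vartheta\le\max\{\vartheta_*,2Q\}.
\end{equation}
\end{lemma}
\begin{proof}
The averages of $m_im_j$ over edges and over non-edges are $e_1=u+Q\in(-1,1)$ and $e_0=u-\omega Q$. Up to an additive constant, $4\ell/N$ equals
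\[
\bar p\sum_\pm(1\pm e_1)\log(1\pm\vartheta)+(1-\bar p)\sum_\pm(1\pm e_0)\log(1\mp\omega\vartheta).
\]
This is strictly concave on $(-1,1)$ and tends to $-\infty$ as $\vartheta\uparrow1$. Its derivative is
\[
2\bar p\Big\{\frac{e_1-\vartheta}{1-\vartheta^2}-\frac{e_0+\omega\vartheta}{1-\omega^2\vartheta^2}\Big\}
=\frac{2\bar p(1+\omega)(1-\omega\vartheta^2)}{(1-\vartheta^2)(1-\omega^2\vartheta^2)}\,\{Q-\vartheta+u\chi(\vartheta)\}.
\]
This gives the equation in \eqref{eq:fixed}. Since $0\le\chi(\vartheta)\le\vartheta^2$, the lower bound follows from \eqref{eq:basic}.

For the upper bound, if $Q\le0$ the derivative is negative on $(0,1)$. If $0<Q<1/2$, the last factor at $\vartheta=2Q$ is at most $Q(4u_+Q-1)$, which is nonpositive because $Q\le1-u$. If $Q\ge1/2$ there is nothing to prove.
\end{proof}

\section{Proofs of main results}
\begin{proof}[Proof of Proposition~\ref{prop:disc}]
Let $S,T$ be sets of nodes with $\max(|S|,|T|)=k\ge1$. Then $\bone_S^\top(A-P)\bone_T$ is a sum of independent centered variables bounded by $2$, with variance at most $v=4k^2d/n$. By Bennett's inequality, its absolute value exceeds $x$ with probability at most $2\exp\{-\frac x4\log(1+2x/v)\}$.

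Take $x=24\sqrt d\,k$. Since $a\log(1+z/a)$ increases in $a$, the exponent is at least
\[
6k\sqrt d\,\log\Big(1+\frac{12n}{k\sqrt d}\Big)\ge6k\log\frac{en}k .
\]
There are at most $(en/k)^{2k}$ pairs $(S,T)$, and $\sum_{k\le n}2(en/k)^{-4k}\le n^{-3}$. So with the stated probability, $|\bone_S^\top(A-P)\bone_T|\le24\sqrt d(|S|+|T|)$ for all $S,T$. Integrating over level sets extends this to vectors in $[0,1]^n$. Splitting into positive and negative parts gives \eqref{eq:disc}.
\end{proof}

\subsection{Proofs of results in Section~\ref{sec:known}}
We use the following theorem of Minzer, Sah and Sawhney \cite{mss}. There is $\gamma\in(0,1)$ such that, with probability tending to one, $G(n,1/2)$ has a bisection in which every node has at least $\gamma\sqrt n$ more neighbors on its own side than on the other. Transferring such states between models by Lindeberg's method is an idea of \cite{dgz}, and they are used as bottlenecks for Glauber dynamics in \cite{sellke}.

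\begin{proof}[Proof of Theorem~\ref{thm:known}]
\textbf{Step 1: a stable labeling.} Let $\phi:\mathbb R\to[0,1]$ be smooth, equal to $1$ on $(-\infty,\gamma]$ and to $0$ on $[2\gamma,\infty)$. Let $\mathcal X$ be the set of $x\in\{\pm1\}^n$ with $|x^\top\sigma|,|x^\top\bone|\le n^{2/3}$. For a symmetric matrix $X$, put
\[
V(X)=\frac1n\min_{x\in\mathcal X}\sum_i\phi\big(x_i(Xx)_i\big).
\]
Let $G$ be symmetric with zero diagonal and independent uniform entries $\pm n^{-1/2}$ above it. By the cited theorem, with probability tending to one some $x\in\{\pm1\}^n$ has $x_i(Gx)_i\ge2\gamma$ for all $i$. Let $D$ be an independent diagonal matrix of random signs. Then $DGD$ has the law of $G$, the vector $Dx$ has the same property for $DGD$, and $Dx$ is uniform on $\{\pm1\}^n$. Hence $\E V(G)\to0$.

Let $Y=(A-P)/\sqrt{d(1-\rho)}$. Its off-diagonal entries have mean zero, variance $(1+O(\theta))/n$ and third absolute moment $O(1/(n\sqrt d))$. For $b\ge1$, the function
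\[
X\mapsto-\frac1b\log\sum_{x\in\mathcal X}\exp\Big\{-b\sum_i\phi\big(x_i(Xx)_i\big)\Big\}
\]
is within $n/b$ of $nV(X)$. An entry $X_{ij}=X_{ji}$ affects only two terms of the inner sum, so the second and third derivatives in that entry are $O(b)$ and $O(b^2)$. Replacing the entries of $G$ by those of $Y$ one at a time gives
\[
|\E V(Y)-\E V(G)|\le C(b^{-1}+b\theta+b^2d^{-1/2}).
\]
Since $\theta=\kappa/\sqrt d\to0$ and $b$ is arbitrary, $\E V(Y)\to0$. So with probability tending to one there is $x\in\mathcal X$ with $x_i(Yx)_i>\gamma$ for all but $o(n)$ nodes.

\textbf{Step 2: invariance.} Let $\delta=\gamma/(10\kappa)$ and $k=\lfloor\delta n\rfloor$. The polytope $\{y\in[-1,1]^n:\|y\|_1\le k\}$ has at most $(2en/k)^k$ vertices, each with $k$ nonzero entries. For two vertices, $y^\top Yy'$ has variance $O(k^2/n)$ and summands $O(d^{-1/2})$. By Bernstein's inequality and a union bound, with probability tending to one all $y,y'$ in the polytope satisfy
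\[
|y^\top Yy'|\le Ck\big\{\sqrt{\delta\log(1/\delta)}+d^{-1/2}\log(1/\delta)\big\}\le\gamma k/100,
\]
for $\kappa$ and then $d$ large.

Let $m\in\mathcal T$. Then $(m-x)/2$ lies in the polytope, so fewer than $k/8$ nodes have $|[Y(m-x)]_i|>\gamma/4$. Otherwise, testing against the signs of $\lceil k/8\rceil$ such entries would give $\gamma k/32\le2\gamma k/100$. Next, since $|\rho-\lambda_0|\le\theta\rho$,
\[
\|(P-\lambda_0J_0)m\|_\infty\le\theta\rho\,(|\bone^\top m|+|\sigma^\top m|+2)\le\kappa\sqrt d\,(2\delta+o(1))\le\gamma\sqrt d/4 .
\]
Outside a set of $k/8+o(n)$ nodes we therefore have
\[
x_ih_i\ge t_0\gamma\sqrt d\,\big(\tfrac34\sqrt{1-\rho}-\tfrac14\big)\ge\gamma\kappa/4,
\]
and so $1-x_im'_i\le2e^{-\gamma\kappa/2}\le\delta/10$. Summing over all nodes gives $\|m'-x\|_1\le k/2$.

\textbf{Step 3: a local maximum.} Let $m$ maximize $\ell(\cdot,p_0,q_0)$ on the compact convex set $\mathcal T$. The derivative at $m$ in the feasible direction $m'-m$ is $\sum_i(h_i-\atanh m_i)(\tanh h_i-m_i)$. This is positive, possibly infinite, unless $m'=m$. So $m=m'$ and $\|m-x\|_1\le k/2$. Hence $m$ is a local maximum in the whole cube.
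\end{proof}

\subsection{Proofs of results in Section~\ref{sec:unknown}}
Throughout this subsection $\kappa$ is larger than a suitable constant, and we use $d^{-1/2}=\theta/\kappa$ freely. The arguments are deterministic. They apply to any adjacency matrix that satisfies \eqref{eq:disc} with some absolute constant in place of $48$. This includes $A^\circ$, by Lemma~\ref{lem:trim}, and we keep the letter $A$ for whichever matrix is being used.

Since $P=\rho J_0+\theta\rho(\sigma\sigma^\top-I)$, \eqref{eq:disc} gives $|\bar p-\rho|\le C\sqrt d/n$. Write
\[
A-\bar pJ_0=\theta\rho\,\sigma\sigma^\top+W,\qquad W=(A-P)+(\rho-\bar p)J_0-\theta\rho I .
\]
The last two terms of $W$ have operator norm $O(\sqrt d)$. Therefore, for $x,y,m\in[-1,1]^n$,
\begin{equation}\label{eq:W}
|x^\top Wy|\le C_W\sqrt d\,(\|x\|_1+\|y\|_1),\qquad Q(m)=\theta r^2+O(d^{-1/2}).
\end{equation}

Write $p=\bar p(1+a)$, $q=\bar p(1-b)$ and $\beta=t\sqrt d$. We call $(m,p,q)$ \emph{calibrated} with constant $M$ if $a,b>0$ and
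\begin{align}
\beta&\ge1/M,\label{eq:c1}\\
\max(a,b)&\le M(\theta r^2+d^{-1/2}),\label{eq:c2}\\
\max(a,b)\,|\bar m|&\le\theta|r|/2+Md^{-1/2},\label{eq:c3}\\
\min(a,b)&\ge\theta\{1-M(1-|r|)-M/\kappa\}.\label{eq:c4}
\end{align}
Constants below may depend on $M$. Since $q<\lambda<p$, we have $|\bar p-\lambda|\le\bar p\max(a,b)$. So for a calibrated triple, \eqref{eq:W} and \eqref{eq:c3} give
\begin{equation}\label{eq:field}
h=\beta(\kappa r\sigma+\nu\bone+z),\qquad|\nu|\le\kappa|r|/2+C,\qquad\|z\|_1\le Cn .
\end{equation}
Here $\nu=(\bar p-\lambda)n\bar m/\sqrt d$ and $z=\{Wm-(\bar p-\lambda)m\}/\sqrt d$.

We first derive the theorems from six lemmas, and prove the lemmas afterwards. The constant $R$ is the one in Lemma~\ref{lem:amplify}.

\begin{proof}[Proof of Theorems~\ref{thm:five} and~\ref{thm:benign}]
Consider a local maximum. In Theorem~\ref{thm:five} we may assume that (a) and (b) fail. Then $p>q$, because $p=q$ forces $m=0$, and so \eqref{eq:free} holds. In Theorem~\ref{thm:benign}, concavity shows that $\vartheta$ is the maximizer of Lemma~\ref{lem:mstep}. In both cases the triple is calibrated, by Lemma~\ref{lem:calib}.

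Lemma~\ref{lem:saddle} gives $\kappa|r|>R$. Since $m'=m$, Lemma~\ref{lem:amplify} gives first $|r|\ge1/2$ and then $1-|r|\le R/\kappa$. Lemma~\ref{lem:refine} now gives $\err(m)\le\Xi$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:global}]
Work on the event of Lemma~\ref{lem:trim}. Every iterate is calibrated, by Lemma~\ref{lem:calib}. Let $U=\{m\in(-1,1)^n:\kappa|r(m)|\le R\}$.

Suppose $m^{(s)}\notin U$. By Lemma~\ref{lem:amplify}, $|r(m^{(s+1)})|\ge1/2$, and $1-|r|\le R/\kappa$ at all times from $s+2$ on. Lemma~\ref{lem:refine} then gives \eqref{eq:global} for any $s_0\ge s+2$.

It remains to bound the set $\mathcal B_s$ of starting points with $m^{(0)},\dots,m^{(s)}\in U$. Suppose $m$ and $m+y\sigma$ both lie in $\mathcal B_s$. Their difference lies in the cone of Lemma~\ref{lem:cone}, and $r(y\sigma)=y$. Applying that lemma $s$ times, and using $|r|\le1$, we obtain
\begin{equation}\label{eq:thin}
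|y|\le2\kappa^{-s/2}.
\end{equation}
So $\bigcap_s\mathcal B_s$ meets each line parallel to $\sigma$ in at most one point, and is Lebesgue null. This proves part 1.

For part 2, let $\mu$ be the law of $m^{(0)}$ and put $y_0=n^{-1}(\Gamma n^2)^{-1/\alpha}$. Take the least $s$ with $2\kappa^{-s/2}<y_0$. By \eqref{eq:thin}, the sets $\mathcal B_s+jy_0\sigma$ for $0\le j<n$ are disjoint. Each has measure at least $\mu(\mathcal B_s)-n\Gamma(ny_0)^\alpha=\mu(\mathcal B_s)-1/n$. Hence $\mu(\mathcal B_s)\le2/n$. Finally, $s+2\le C\log(\Gamma n)/(\alpha\log\kappa)$, because $\kappa\le\sqrt n$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:rate}]
A Beta density satisfies the condition in part 2 of Theorem~\ref{thm:global} with fixed $\Gamma$ and $\alpha$. By Markov's inequality and \eqref{eq:xi}, $\Xi\le n\exp\{-n\cI/2+(C+1)\kappa\}$ with probability at least $1-e^{-\kappa}$. Here $\kappa\to\infty$ and $\kappa=o(n\cI)$, which gives the first claim. Under the second hypothesis the bound tends to zero, and $d\ge n\cI/4\ge\frac12\log n$.
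\end{proof}

\begin{lemma}[Calibration]\label{lem:calib}
The triple $(m,p,q)$ is calibrated in each of the following cases.
\begin{enumerate}
\item[(i)] $m\in(-1,1)^n$ and $(p,q)$ maximizes $\ell(m,\cdot,\cdot)$ over $\Theta_A$. Here $M$ is an absolute constant.
\item[(ii)] $m=\tanh h$, \eqref{eq:free} holds with $p>q$, $\|m\|_1>\epsilon n$ and $|\bar m|<1-\epsilon$. Here $M=C/\epsilon$.
\end{enumerate}
\end{lemma}
\begin{proof}
(i) Here $a=b=\vartheta$, and $t\ge\vartheta/2\ge\vartheta_*/2$ gives \eqref{eq:c1}. By \eqref{eq:fixed} and \eqref{eq:W},
\[
\theta r^2-Cd^{-1/2}\le\vartheta\le2\theta r^2+Cd^{-1/2}.
\]
This gives \eqref{eq:c2} and \eqref{eq:c4}. It also gives \eqref{eq:c3}, because $|r||\bar m|\le1/4$.

(ii) Here $Q>0$, $a=Q/(1+u)$ and $b=Q/(1-u)$. By \eqref{eq:basic} and \eqref{eq:W},
\[
\max(a,b)\le\frac Q{1-\bar m^2}+\frac Cn\le\frac{\theta r^2}{1-\bar m^2}+\frac C{\epsilon\sqrt d}.
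\]
This gives \eqref{eq:c2}. It also gives \eqref{eq:c3}, because $|r||\bar m|/(1-\bar m^2)\le|\bar m|/(1+|\bar m|)\le1/2$. Next, $\min(a,b)\ge Q-Q|u|$, where $Q\le C\theta$ and $|u|\le1-|r|+2/n$. This gives \eqref{eq:c4}.

For \eqref{eq:c1}, note that $\bar pQ\le2(p-q)$ and $|\bar p-\lambda|\le p-q$. Also $a\le(1-u)/(1+u)\le2$, so $p-q\le2tp\le6t\bar p$. By stationarity,
\[
\epsilon^2n\le\|m\|_2^2\le\sum_im_i\atanh m_i=m^\top h=tN\{\bar pQ+(\bar p-\lambda)u\}\le18t^2N\bar p\le C\beta^2n .\qedhere
\]
\end{proof}

\begin{lemma}[Amplification]\label{lem:amplify}
There is a constant $R$ such that, for every calibrated triple with $\kappa|r|\ge R$, the update $m'=\tanh h$ satisfies $1-|r(m')|\le R/(2\kappa|r|)$.
\end{lemma}
\begin{proof}
By symmetry assume $r>0$. If $R$ is large, \eqref{eq:field} shows that $\sigma_ih_i\ge\beta\kappa r/4$ whenever $|z_i|\le\kappa r/8$. At most $8Cn/(\kappa r)$ nodes violate this condition. Since $1-\tanh x\le1/x$ for $x>0$, we get $1-r(m')\le(16C+4M)/(\kappa r)$. Take $R\ge32C+8M$.
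\end{proof}

\begin{lemma}[Uninformative points are unstable]\label{lem:saddle}
A calibrated triple with $\kappa|r|\le R$ satisfies
\begin{equation}\label{eq:hot}
\max(a,b)\le Cd^{-1/2},\qquad\beta\le C,\qquad\|h\|_1\le Cn .
\end{equation}
If also $m=\tanh h$, then $\nabla_m^2\ell$ has a positive eigenvalue.
\end{lemma}
\begin{proof}
We have $\theta r^2\le\theta R/\kappa=Rd^{-1/2}$, so the first bound follows from \eqref{eq:c2}. The second then follows from \eqref{eq:int}, and the third from \eqref{eq:field}.

The set $S=\{i:|h_i|\le2C\}$ has at least $n/2$ elements. Let $v_i=\sigma_i$ on $S$ and $v_i=0$ elsewhere. By \eqref{eq:W} and \eqref{eq:hot},
\[
v^\top(A-\lambda J_0)v=\theta\rho|S|^2+v^\top Wv+(\bar p-\lambda)v^\top J_0v\ge n\sqrt d\,(\kappa/4-C').
\]
Since $1/(1-m_i^2)=\cosh^2h_i$, \eqref{eq:derivs} gives $v^\top(\nabla_m^2\ell)v\ge n\{\beta(\kappa/4-C')-\cosh^2(2C)\}$. By \eqref{eq:c1} this is positive for large $\kappa$.
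\end{proof}

For the next lemma, let $X_i=\sigma_i(A\sigma)_i$, computed in the original graph. Let $\mathcal H$ be the set of nodes of that graph which have degree at least $7d$, or have a neighbor that does. With $C_\star$ a large constant, put
\begin{equation}\label{eq:xidef}
\Xi=2\sum_i\exp(C_\star\kappa-t_0X_i)+2|\mathcal H|.
\end{equation}

\begin{lemma}[Refinement]\label{lem:refine}
The variable $\Xi$ satisfies \eqref{eq:xi}. For every calibrated triple with $1-|r|\le R/\kappa$,
\[
\err(m')\le\tfrac12\err(m)+\tfrac12\Xi .
\]
\end{lemma}
\begin{proof}
A direct calculation gives $(1-p_0+p_0e^{-t_0})(1-q_0+q_0e^{t_0})=e^{-\cI}$. A node has $n/2-1$ classmates and $n/2$ other potential neighbors, so $\E e^{-t_0X_i}\le\frac43e^{-n\cI/2}$. A degree has mean at most $d$, so it is at least $x$ with probability at most $e^{(e-1)d-x}$. Hence $\E|\mathcal H|\le n(1+d)e^{1-5d}\le ne^{1-n\cI/2}$. This proves \eqref{eq:xi}.

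Assume $r>0$ and put $v=\sigma-m$, so that $\|v\|_1\le Rn/\kappa$. By \eqref{eq:c4} and $|\bar p-\rho|\le C\rho\theta/\kappa$, we have $p\ge p_0-C\rho\theta/\kappa$ and $q\le q_0+C\rho\theta/\kappa$. So \eqref{eq:int} gives $t\ge t_0-C\theta/\kappa\ge t_0/2$.

Since $J_0\sigma=-\sigma$,
\[
(A-\lambda J_0)m=A\sigma+\lambda\sigma-\theta\rho\,\sigma\sigma^\top v-(\bar p-\lambda)J_0v-Wv .
\]
By \eqref{eq:c2}, $|\bar p-\lambda|\le C\theta\rho$. So the third and fourth terms have entries at most $C\theta\rho\|v\|_1\le C\sqrt d$ in absolute value.

Let $S=\{i:|(Wv)_i|>6C_W\sqrt d\}$. Apply \eqref{eq:W} to $v/2$ and to the vector of signs of $Wv$ on $S$. This gives $6|S|\le2|S|+\|v\|_1$, that is, $|S|\le\|v\|_1/4$.

For $i\notin S\cup\mathcal H$, row $i$ is unaffected by the deletion of edges, and $\sigma_ih_i\ge t(X_i-C\sqrt d)$. Using $2t\ge t_0$ and $t_0\sqrt d\le C\kappa$,
\[
1-\sigma_im_i'\le2\min\{1,e^{-2\sigma_ih_i}\}\le2\exp(C_\star\kappa-t_0X_i).
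\]
Each remaining node contributes at most $2$. Hence $\|\sigma-m'\|_1\le\|v\|_1/2+\Xi$.
\end{proof}

\begin{lemma}[Deleting high degrees]\label{lem:trim}
With probability at least $1-n^{-2}$, only nodes of degree at least $7d$ have their edges deleted, and $\|A^\circ-P\|\le C\sqrt d$. In particular $A^\circ$ satisfies \eqref{eq:disc} with an absolute constant. If $d\ge\frac12\log n$, then $A^\circ=A$ with probability $1-O(1/n)$.
\end{lemma}
\begin{proof}
We use Theorem 2.1 of \cite{llv}, which states the following. With probability at least $1-n^{-3}$, if the edges at any set of at most $10/p_0$ nodes are deleted, and the resulting graph $A'$ has maximum degree $d'$, then $\|A'-P\|\le C(\sqrt{np_0}+\sqrt{d'})$.

On the event \eqref{eq:disc}, the degree cutoff lies in $[7d,9d]$, so $d'\le9d$. Let $k=\lceil n/d\rceil\le10/p_0$. If $k$ nodes have degree at least $7d$, they meet at least $3.5dk$ edges, while the expected number is at most $dk$. By a Chernoff bound and a union bound, this has probability at most $(ed)^ke^{-1.7dk}\le e^{-0.7n}$. This proves the norm bound.

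The bound \eqref{eq:disc} for $A^\circ$ follows from $\|x\|_2\|y\|_2\le(\|x\|_1+\|y\|_1)/2$ on the cube. For the last claim, some degree is at least $7d$ with probability at most $ne^{-5d}$.
\end{proof}

The last lemma is an invariant cone argument of the kind used in hyperbolic dynamics. Let $\Phi$ denote one full iteration of restricted BCAVI on $A^\circ$.

\begin{lemma}[Expansion along the planted direction]\label{lem:cone}
On the event of Lemma~\ref{lem:trim} there is a constant $c_1\in(0,1]$ with the following property. Let $\mathcal K=\{w:c_1\|w\|_2\le3\sqrt n\,|r(w)|\}$, where $r(w)=\sigma^\top w/n$. If $m,\tilde m\in U$ and $w=m-\tilde m\in\mathcal K$, then $w'=\Phi(m)-\Phi(\tilde m)$ lies in $\mathcal K$, and $|r(w')|\ge\sqrt\kappa\,|r(w)|$.
\end{lemma}
\begin{proof}
On this event $\|W\|\le C\sqrt d$. So every $m\in U$ satisfies $\|(A-\bar pJ_0)m\|_2\le C\sqrt{dn}$. It follows that
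\[
|Q(m)-Q(\tilde m)|\le\frac{C\|w\|_2}{\sqrt{dn}},\qquad|u(m)-u(\tilde m)|\le\frac{2\|w\|_2}{\sqrt n}.
\]
By \eqref{eq:hot}, both values of $\vartheta$ lie in $[0,Cd^{-1/2}]$. On this interval $\chi$ is at most $C/d$ and is $\frac12$-Lipschitz. The equation in \eqref{eq:fixed} therefore gives
\[
|\vartheta(m)-\vartheta(\tilde m)|\le C\|w\|_2/\sqrt{dn}.
\]

Write $h=t(A-\bar pJ_0)m+\tau J_0m$, where by \eqref{eq:int}
\[
\tau=t(\bar p-\lambda)=\frac12\int_q^p\frac{\bar p-x}{x(1-x)}\,dx .
\]
On the same interval, $|\partial_\vartheta t|\le C$, $|\partial_\vartheta\tau|\le C\bar p\vartheta\le C\sqrt d/n$ and $|\tau|\le C/n$. Let tildes denote quantities at $\tilde m$. Then $h-\tilde h=\beta\kappa\,r(w)\sigma+\zeta$, where
\[
\zeta=tWw+(t-\tilde t)(A-\bar pJ_0)\tilde m+\tau J_0w+(\tau-\tilde\tau)J_0\tilde m .
\]
By the bounds above, each of the four terms has norm at most $C\|w\|_2$.

By the mean value theorem, $w'=D(h-\tilde h)$ for a diagonal matrix $D$ with $\cosh^{-2}(|h_i|+|\tilde h_i|)\le D_{ii}\le1$. By \eqref{eq:hot}, at least half of the nodes have $|h_i|+|\tilde h_i|\le4C$. So $\operatorname{tr}D\ge c_1n$ for a constant $c_1\in(0,1]$.

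If $w\in\mathcal K$ and $\kappa$ is large, then \eqref{eq:c1} gives $\|\zeta\|_2/\sqrt n\le\frac12c_1\beta\kappa|r(w)|$. Consequently
\[
|r(w')|\ge\tfrac12c_1\beta\kappa\,|r(w)|,\qquad\|w'\|_2/\sqrt n\le\tfrac32\beta\kappa\,|r(w)|.
\]
These inequalities show that $w'\in\mathcal K$. Finally, $c_1\beta\kappa/2\ge\sqrt\kappa$ for large $\kappa$.
\end{proof}

\subsection{Proofs of results in Section~\ref{sec:K}}
\begin{proof}[Proof of Theorem~\ref{thm:K}]
Work on the event \eqref{eq:disc}. Constants may depend on $L$ and $\pi_0$. Let $n_k$ be the class sizes. Then
\[
\bar p=q_0+\Delta\Big\{\sum_k(n_k/n)^2+O(1/\kappa)\Big\},\qquad\frac1L\le\sum_k(n_k/n)^2\le1-\pi_0 .
\]
In particular $t\asymp d^{-1/2}$.

\textbf{Part 1.} Let $B_{kj}=p_0$ if node $j$ is in class $k$, and $B_{kj}=q_0$ otherwise. At a stationary point, a node $i$ of class $k$ has $\psi_{ia}\propto\exp(g_{ka}+z_{ia})$, where
\[
g_{ka}=t\sum_j(B_{kj}-\lambda)\psi_{ja},\qquad z_{ia}=t[(A-P)\Psi]_{ia}-t(p_0-\lambda)\psi_{ia}.
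\]
By \eqref{eq:disc}, $\sum_{i,a}|z_{ia}|\le Cn$. Fix a large constant $R$, and call $i$ regular if $\max_a|z_{ia}|\le R$. At most $Cn/R\le\pi_0n/2$ nodes are not regular. Let $a(k)$ maximize $g_{ka}$.

Suppose some $b\ne a(k)$ has $g_{kb}\ge g_{k,a(k)}-3R$. On the set $S$ of regular nodes of class $k$, both $\psi_{i,a(k)}$ and $\psi_{ib}$ are then at least $e^{-5R}/L$. Move mass from $b$ to $a(k)$ at unit rate at every node of $S$. Since $p_0-\lambda\ge0.1\Delta$, the second derivative of $F_\lambda$ in this direction is
\[
2t\,\bone_S^\top(A-\lambda J_0)\bone_S-\sum_{i\in S}\Big(\frac1{\psi_{i,a(k)}}+\frac1{\psi_{ib}}\Big)\ge n(c\kappa-C-2Le^{5R}).
\]
This is positive for large $\kappa$, a contradiction. So every regular node of class $k$ has $\psi_{i,a(k)}\ge1-Le^{-R}$. Let $Z$ be the membership matrix that gives class $k$ the label $a(k)$. Then
\[
\|\Psi-Z\|_1\le\epsilon_Rn,\qquad\epsilon_R=2C/R+2Le^{-R}.
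\]
Choose $R$ so that $\epsilon_R<\min(\epsilon,0.1\pi_0)$.

It remains to show that the labels $a(k)$ are distinct. Suppose $a(k)=a(l)$ with $k\ne l$ and $n_k\le n_l$. Since $L\ge K$, some label $b$ is unused by $Z$. Replacing $\Psi$ by $Z$ changes each $g_{ka}$ by at most $t\Delta\epsilon_Rn$. Hence
\[
g_{k,a(k)}\le t\Delta(0.4n_k-0.6n_l+\epsilon_Rn)<-t\Delta\epsilon_Rn\le g_{kb},
\]
which contradicts the choice of $a(k)$.

\textbf{Part 2.} Let $T=t(A-\lambda J_0)$. Parametrize $\Psi$ by its matrix of logits $\xi$, with rows summing to zero. The update is
\[
\xi'=(1-\eta)\xi+\eta\,T(\Psi-\bone\bone^\top/L),
\]
so every trajectory is bounded. The derivative $\Sigma$ of $\xi\mapsto\Psi$ is positive definite on this space, and has norm at most one. The function $f(\xi)=F_\lambda(\Psi)$ is analytic, and $\nabla f=\Sigma(\xi'-\xi)/\eta$.

The update $\Psi'$ maximizes $\langle T\Psi,\Psi'\rangle$ plus the entropy of $\Psi'$ minus $\frac{1-\eta}\eta\sum_i\mathrm{KL}(\psi_i'\|\psi_i)$. Since $(1-\eta)/\eta=1+\|T\|$, Pinsker's inequality gives
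\[
f(\xi')-f(\xi)\ge\tfrac12\|\Psi'-\Psi\|_F^2 .
\]
Along a bounded trajectory, the right side is at least a positive multiple of $\|\nabla f(\xi)\|_F\|\xi'-\xi\|_F$, and it vanishes only if $\xi'=\xi$. By Theorem 3.2 of \cite{ama}, a bounded sequence with these two properties for an analytic function converges. Its limit is a fixed point, hence stationary.

The Jacobian of the update is $(1-\eta)I+\eta T\Sigma$. It is nonsingular everywhere, because $\eta\|T\|<1-\eta$. At a stationary point the Hessian of $F_\lambda$ is $T-\Sigma^{-1}$. If this has a positive eigenvalue, then $T\Sigma$ has an eigenvalue above one, and so does the Jacobian. By Theorem 2 of \cite{lee}, for a $C^1$ map with everywhere nonsingular Jacobian, the starting points that converge to such fixed points form a null set.

\textbf{Part 3.} The grid has spacing $O(\Delta/\kappa)$ and extends beyond $p_0$, so it contains a value covered by part 1. Apply part 1 with a small $\epsilon'$ in place of $\epsilon$. By part 2, almost surely one of the limits is within $\epsilon'n$ of a true membership matrix $Z$.

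Let $\mathcal M(\Psi)=\langle A-\bar pJ_0,\Psi\Psi^\top\rangle$. For $i\ne j$, the number $P_{ij}-\bar p$ is positive within classes and negative between them, with absolute value in $[c\Delta,\Delta]$. So for every $\Psi$, \eqref{eq:disc} gives
\[
\mathcal M(Z)-\mathcal M(\Psi)=\sum_{i\ne j}|P_{ij}-\bar p|\,\big|(ZZ^\top-\Psi\Psi^\top)_{ij}\big|+O(\Delta n^2/\kappa).
\]
Comparing $\hat\Psi$ with the good limit yields $\|ZZ^\top-\hat\Psi\hat\Psi^\top\|_1\le\delta n^2$, where $\delta=C(\epsilon'+1/\kappa)$.

Let $\mu_k$ be the average row of $\hat\Psi$ over class $k$. Then
\[
\max_a\mu_{ka}\ge\|\mu_k\|_2^2\ge1-\delta/\pi_0^2,\qquad\langle\mu_k,\mu_l\rangle\le\delta/\pi_0^2\quad(k\ne l).
\]
For small $\delta$ the maximizing labels are distinct, and $\err(\hat\Psi)\le2\delta n/\pi_0^2\le\epsilon n$.
\end{proof}

\end{document}
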